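\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MM}{\mathbb M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ale}{\lesssim}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}

\title{On inp-minimal and dp-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove three results on groups of burden one. An inp-minimal group has a definable, virtually nilpotent, normal subgroup modulo which every non-trivial element has finite centralizer; in particular it is virtually nilpotent if it is soluble, locally finite or pseudofinite. The virtual nilpotency class of a dp-minimal group is at most its exponent modulo the centre. This bound is attained for every prime, and every nilpotency class occurs.
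\end{abstract}

\section*{Introduction}

Inp-minimality is a weak notion of being one-dimensional, and dp-minimality is its conjunction with $NIP$. Simon showed in \cite{Simon} that every inp-minimal group is abelian-by-finite-exponent. One cannot replace finite exponent by finite: Simonetta constructed a C-minimal group which is not virtually abelian \cite{Sim1}. He also proved that C-minimal valued groups are virtually nilpotent \cite{Sim2}. Virtual nilpotency was later obtained for $\omega$-categorical dp-minimal groups by Kaplan, Levi and Simon \cite{KLS}, and for dp-minimal groups with a distal f-generic type by Stonestrom \cite{Sto}. Building on the latter, Wagner showed in the preprint \cite{Wag} that every dp-minimal group is virtually nilpotent.

Two questions remain. The first is what happens without $NIP$, that is, under the hypothesis of Simon's theorem. The arguments of \cite{Sto} and \cite{Wag} use connected components, the Baldwin--Saxl condition and the dichotomy between distal and generically stable types, none of which is then available. Special cases are known: left-ordered inp-minimal groups are abelian \cite{DG}, and $\omega$-categorical ones are virtually finite-by-abelian \cite{DW}. The second question is how large the \emph{virtual class} can be, by which we mean the least nilpotency class of a subgroup of finite index. Wagner's theorem gives no bound, and we know of no earlier dp-minimal example where it exceeds 2.

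Section 1 collects tools. The main one says that a definable family of normal subgroups has a definable supremum up to finite index. It replaces the chain conditions coming from $NIP$.

In Section 2 we prove that every inp-minimal group $G$ has a definable, virtually nilpotent, normal subgroup $R$ such that $G/R$ has finite exponent and all its non-trivial elements have finite centralizers (Theorem \ref{main}). Hence soluble, locally finite and pseudofinite inp-minimal groups are virtually nilpotent. We do not decide whether $G/R$ can be infinite, but this is now the only obstacle to virtual nilpotency in general.

In Section 3 we add $NIP$ and bound the class. If $G$ is dp-minimal and $G/Z(G)$ has exponent $n$, then the virtual class of $G$ is at most the largest prime power dividing $n$. If $G$ has prime exponent $p$, it is at most $p-1$ (Theorem \ref{class}). We prove this for virtually nilpotent $G$, so no proof below depends on \cite{Wag}. By \cite{Wag}, that hypothesis always holds.

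Section 4 shows that both bounds are attained for every prime, by groups interpretable in algebraically closed valued fields. In particular there is no absolute bound on the class in Wagner's theorem.

\section{Preliminaries on inp-minimal groups}

We work in a monster model $\MM$ of a theory $T$, with imaginaries, and $G$ is a definable group. Definable sets may have parameters. A set is \emph{invariant} if it is preserved by all automorphisms fixing some small set, and \emph{bounded} means of small cardinality.

\begin{defi}
The group $G$ is \emph{inp-minimal} if there are no sequences $(X_i)_{i<\omega}$ and $(Y_j)_{j<\omega}$ of uniformly definable subsets of $G$, each $k$-inconsistent for some $k$, such that $X_i\cap Y_j\neq\emptyset$ for all $i,j$. It is \emph{dp-minimal} if moreover $T$ is $NIP$.
\end{defi}

Both properties pass to definable subgroups and quotients. \emph{From now on $G$ is inp-minimal.}

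We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Longer commutators are left-normed, and $\gamma_i$, $Z_i$ denote the terms of the lower and upper central series. For subgroups $H,K$, write $H\ale_k K$ if $[H:H\cap K]\leq k$, and $H\ale K$ if this holds for some finite $k$. Note that $H\ale_k K\ale_l L$ implies $H\ale_{kl}L$. The groups $H$ and $K$ are \emph{commensurable} if $H\ale K\ale H$.

Two consequences of compactness are used freely. If an index or a cardinality is finite throughout a definable family, then it has a finite upper bound. A subgroup of finite index which is a countable union of definable sets is definable, since its complement is such a union too.

A virtually nilpotent group $H$ has a largest nilpotent normal subgroup $F(H)$, which has finite index. If $H$ is definable, so is $F(H)$: when $F(H)$ has class $c$, an element lies in it exactly when all commutators of length $c+1$ in its conjugates are trivial.

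\begin{fact}[\cite{Simon}, Proposition 3.1]\label{simon}
The group $G$ has a definable abelian normal subgroup with quotient of finite exponent.
\end{fact}

\begin{fact}[B. H. Neumann \cite{Neu}]\label{cover}
No group is a finite union of cosets of subgroups of infinite index.
\end{fact}

\begin{fact}[Schlichting; see \cite{WagBook}, Theorem 4.2.4]\label{schl}
Let $\mathcal H$ be a non-empty family of subgroups of a group, with $H\ale_k K$ for a fixed $k$ and all $H,K\in\mathcal H$. Then some finite extension of a finite intersection of members of $\mathcal H$ is invariant under all automorphisms of the group which preserve $\mathcal H$.
\end{fact}

The next lemma is in \cite{Simon} for definable subgroups, and in \cite{Sto} for invariant subgroups of dp-minimal groups.

\begin{lemme}\label{chain}
If $H$ and $K$ are invariant subgroups of $G$, then $H\cap K$ has bounded index in one of them. In particular, if they are definable, then $H\ale K$ or $K\ale H$.
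\end{lemme}
\begin{proof}
Suppose not, and let $M$ be a small model over which everything is invariant. By Erd\H os--Rado there are $M$-indiscernible sequences $(h_i)_{i<\omega}$ in $H$ and $(k_j)_{j<\omega}$ in $K$ such that the cosets $h_iK$ are distinct, and so are the cosets $Hk_j$. All realizations of $tp(k_0/M)$ lie in $K$. By compactness there is an $M$-definable set $Y\ni k_0$ with $h_0Y\cap h_1Y=\emptyset$, so the sets $h_iY$ are pairwise disjoint. Similarly there is an $M$-definable $X\ni h_0$ such that the sets $Xk_j$ are pairwise disjoint. But $h_ik_j\in h_iY\cap Xk_j$, contradicting inp-minimality.
\end{proof}

\begin{lemme}\label{king}
Let $(H_t)_{t\in I}$ be a definable family of subgroups of $G$. There is $k$ such that every non-empty finite $I_0\subseteq I$ contains elements $t,t'$ with $H_{t'}\ale_k H_s\ale_k H_t$ for all $s\in I_0$.
\end{lemme}
\begin{proof}
This is Landau's argument for tournaments. By Lemma \ref{chain} and compactness there is $N$ such that $H_s\ale_N H_t$ or $H_t\ale_N H_s$ for all $s,t$. Choose $t\in I_0$ for which $D(t)=\{s\in I_0: H_s\ale_N H_t\}$ has maximal size. For every $s\in I_0$ there is $s'\in D(t)$ with $H_s\ale_N H_{s'}$, since otherwise $D(s)$ would properly contain $D(t)$. So $k=N^2$ works. The element $t'$ is found symmetrically.
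\end{proof}

\begin{prop}\label{sup}
Let $(H_t)_{t\in I}$ be a non-empty definable family of normal subgroups of $G$. There is a definable normal subgroup $U$ such that:
\begin{enumerate}
\item $H_t\ale U$ for all $t$;
\item if $K$ is a definable subgroup and $H_t\ale K$ for all $t$, then $U\ale K$;
\item some subgroup of finite index in $U$ embeds in an ultraproduct of the $H_t$.
\end{enumerate}
\end{prop}
We call $U$ a \emph{supremum} of the family. The group generated by the $H_t$ will not do, as it can be infinite when all the $H_t$ are finite.
\begin{proof}
For an ultrafilter $\uu$ on the set $I$, let
$$H_\uu=\{g\in G:\{t:g\in H_t\}\in\uu\}.$$
This is a normal subgroup. It embeds in $\prod_\uu H_t$, and each of its finite subsets lies in some $H_t$.

Call $\uu$ \emph{$l$-large} if $\{t:H_s\ale_l H_t\}\in\uu$ for every $s$, and \emph{large} if it is $l$-large for some $l$. If $\uu$ is $l$-large, then among any $l+1$ elements of a group $H_s$, two are congruent modulo $H_\uu$. Hence $H_s\ale_l H_\uu$ for every $s$, and $H_\vv\ale_l H_\uu$ for every ultrafilter $\vv$.

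With $k$ as in Lemma \ref{king}, there is a $k$-large ultrafilter $\uu_0$. Put $V=H_{\uu_0}$. As $|H_\uu V/V|\leq k$ for all $\uu$, we can choose a large $\uu$ maximizing this number. Say $\uu$ is $l$-large. Take a finite $S\subseteq H_\uu$ with $SV=H_\uu V$, and consider the definable set
$$X=\{g\in G:\ \forall s\ \exists t\ (H_s\ale_l H_t\ \wedge\ S\cup\{g\}\subseteq H_t)\}.$$
It is closed under conjugation and inversion, and it contains $H_\uu$.

We claim that $X\subseteq H_\uu V$. Let $g\in X$. By Lemma \ref{king}, the sets
$$\{t: H_s\ale_{kl}H_t\ \wedge\ S\cup\{g\}\subseteq H_t\},\qquad s\in I,$$
have the finite intersection property. So there is a large $\vv$ with $S\cup\{g\}\subseteq H_\vv$. Then $H_\vv V\supseteq SV=H_\uu V$, and equality holds by maximality. This proves the claim.

Let $U$ be the normal subgroup generated by $X$. Since $V\ale H_\uu$, the claim shows that $H_\uu$ has finite index in $U$. Each of the finitely many cosets is represented by a product of elements of $X$. Thus $U=X\cdots X$ for a fixed number of factors, and $U$ is definable. We have (1) and (3). In (2), compactness gives $j$ with $H_t\ale_j K$ for all $t$. Any $j+1$ elements of $H_\uu$ lie in one $H_t$, so $H_\uu\ale_j K$.
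\end{proof}

We also need a variant of Neumann's theorem on groups with bounded conjugacy classes; compare \cite{Hem}. It concerns abstract groups.

\begin{lemme}\label{bfc}
For every $k$ there is $r$ with the following property. Let a group $W$ act on a group $B$ by automorphisms, with $[B:C_B(w)]\leq k$ for all $w\in W$. Then there are a subset $S\subseteq W$ and a $W$-invariant subgroup $F\leq B$, both of size at most $r$, such that $b^{-1}b^w\in F$ for all $b\in C_B(S)$ and $w\in W$.
\end{lemme}
\begin{proof}
The graphs $\Delta_w=\{(b,b^w):b\in B\}$ are uniformly commensurable subgroups of $B\times B$, permuted by $W\times W$. By Fact \ref{schl}, some $(W\times W)$-invariant subgroup $D$ is a finite extension of $\bigcap_{w\in S}\Delta_w$, with $S$ finite. The $W$-invariant group $F=\{f:(1,f)\in D\}$ is finite, because $D\ale\Delta_1$. If $b\in C_B(S)$, then $(b,b)\in D$, hence $(b,b^w)\in D$, hence $b^{-1}b^w\in F$.

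For fixed $k$ and $r$, the hypothesis and the conclusion are first-order properties of the action. By compactness, $r$ can be chosen to depend only on $k$.
\end{proof}

A \emph{$G$-module} will be an abelian quotient $A=H/K$ of definable normal subgroups of $G$, written additively. For $x\in G$, let $u_x$ be the endomorphism $a\mapsto a^x-a$. A subgroup $G_0$ acts \emph{with length at most $\ell$} if $u_{x_1}\cdots u_{x_\ell}=0$ for all $x_i\in G_0$, and \emph{nilpotently} if this holds for some $\ell$. An endomorphism is \emph{small} if its image is finite. As $H$ acts trivially on $A$, we may always assume that $G_0$ contains $H$, so that $A$ is a $G_0$-module.

\begin{cor}\label{three}
If every $u_x$ is small on the $G$-module $A$, then some definable subgroup of finite index acts on $A$ with length at most 3.
\end{cor}
\begin{proof}
The indices $[A:C_A(x)]=|u_xA|$ have a finite bound. Take $F$ from Lemma \ref{bfc}. Then $A_0=\{a:u_xa\in F\text{ for all }x\}$ is a definable submodule of finite index containing $F$. Take the kernel of the action of $G$ on $F$ and on $A/A_0$.
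\end{proof}

\section{Inp-minimal groups}

We first show that virtual nilpotency is preserved under extensions. For a $G$-module $A$, let $P$ be the set of $x\in G$ such that some power of $u_x$ is small. It is closed under conjugation and is a countable union of definable sets. The idea of counting roots of unity in the next proof also appears in \cite{Wag}.

\begin{lemme}\label{domain}
Let $A$ be a $G$-module. There is $n$ such that, whenever a subgroup $E\leq G$ acts on $A$ through an abelian group, $E\cap P$ is a subgroup of index at most $n$ in $E$.
\end{lemme}
\begin{proof}
We may assume that $A=H/K$ is infinite. Let $x\in G$. If $H\ale C(x)$, then $u_x$ is small. If $C(x)\ale H$, then some positive power of $x$ lies in $H$ and acts trivially. By Lemma \ref{chain} and compactness there is $n>0$ such that $u_{x^n}$ is small for all $x$.

Let $\Lambda$ be the commutative ring of endomorphisms generated by $E$, and $\mathfrak p$ the proper ideal of those elements having a small power. Suppose that $rs$ is small, with $r,s\in\Lambda$. By Lemma \ref{chain} we may assume $\ker r\ale\ker s$. Then
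$$\ker r^2=r^{-1}(\ker r)\ale r^{-1}(\ker s)=\ker sr.$$
This inequality alone does not bound the image of $r^2$, but the same computation with $s$ in place of the inner factor gives $\ker rs=s^{-1}(\ker r)\ale s^{-1}(\ker s)=\ker s^2$. As $\ker rs$ has finite index, $s^2$ is small. It follows that $\mathfrak p$ is prime.

The natural map from $E$ to the units of the domain $\Lambda/\mathfrak p$ has kernel $E\cap P$, and its image consists of $n$th roots of unity.
\end{proof}

\begin{lemme}\label{abact}
If $G$ acts on the $G$-module $A$ through an abelian group, then some definable subgroup of finite index acts nilpotently.
\end{lemme}
\begin{proof}
By Lemma \ref{domain}, $P$ is a subgroup of finite index, hence definable. So we may assume $G=P$. By compactness there is $m$ such that $u_x^m$ is small for all $x$.

Given $x_1,\dots,x_m$, choose $x$ among them with $\ker u_x\ale\ker u_{x_i}$ for all $i$. For every endomorphism $w$ we have $\ker(u_xw)\ale\ker(u_{x_i}w)$. Since the operators commute, we can replace the factors one at a time and obtain
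$$\ker u_x^m\ale\ker(u_{x_1}\cdots u_{x_m}).$$
So every product $u_{x_1}\cdots u_{x_m}$ is small.

Write $A=H/K$. For each $i\geq1$, the groups $u_{x_1}\cdots u_{x_i}A$ form a definable family of normal subgroups of $G/K$. Let $U_i$ be a supremum, let $U_0=A$, and put $A_i=U_0\cap\dots\cap U_i$. By Proposition \ref{sup}(2), $U_m$ is finite.

For $x\in G$, every member of the $i$th family is $\ale u_x^{-1}(A\cap U_{i+1})$, and therefore so is $U_i$. Thus $u_x$ is small on $A_i/A_{i+1}$. Apply Corollary \ref{three} to these quotients and to $A_m$.
\end{proof}

\begin{lemme}\label{faact}
The same conclusion holds if $Q=G/C_G(A)$ has finite commutator subgroup.
\end{lemme}
\begin{proof}
Passing to a subgroup of finite index, assume that $Q'$ is central in $Q$. We view $P$ as a subset of $Q$. By Lemma \ref{domain}, $D=Q'\cap P$ is a finite central subgroup. Consider the definable subgroup $Q_1=\{x\in Q:[x,Q]\subseteq D\}$. If $x\in P$ and $y\in Q$, then $x$ and $x^y$ are commuting elements of $P$, so $[x,y]\in P$ by Lemma \ref{domain}. Hence $P\subseteq Q_1$.

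All centralizers in $Q$ have finite index. If $Q_1$ had infinite index, we could therefore choose arbitrarily many pairwise commuting elements in distinct cosets of $Q_1$, contradicting Lemma \ref{domain}. So we may assume $Q=Q_1$, that is, $Q/D$ is abelian.

Let $A_0=A$ and $A_{i+1}=\sum_{z\in D}u_zA_i$. These are definable submodules. The finitely many $u_z$ commute and have small powers, so $A_i$ is finite for large $i$. On each $A_i/A_{i+1}$ the group $G$ acts through $Q/D$, and Lemma \ref{abact} applies.
\end{proof}

\begin{prop}\label{ext}
Let $N$ be a definable normal subgroup of $G$. If $N$ and $G/N$ are virtually nilpotent, then so is $G$.
\end{prop}
\begin{proof}
Assume first that $G/N$ is abelian. Replacing $N$ by $F(N)$, we get that $N$ is nilpotent and $G/N$ has finite commutator subgroup. The factors $Z_{i+1}(N)/Z_i(N)$ are $G$-modules on which $N$ acts trivially. By Lemma \ref{faact}, some subgroup $G_0$ of finite index acts nilpotently on all of them. We may also assume that $G_0$ centralizes $(G/N)'$, so that its image in $G/N$ is nilpotent. Then $G_0$ is nilpotent.

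In general, we may assume that $G/N$ is nilpotent. Apply the first case successively to the preimages of the terms of its upper central series.
\end{proof}

We will build $R$ in layers. The following bound, which is far from optimal, ensures that the construction stops.

\begin{prop}\label{crude}
If $G$ is nilpotent of exponent dividing $n$, then it has a definable subgroup of finite index and of class at most $8n^2+2$.
\end{prop}
\begin{proof}
We may assume that the class $c$ of $G$ is minimal among definable subgroups of finite index, and that $c\geq3$. Put $j=\lfloor(c-1)/2\rfloor$, $Z=Z_j(G)$ and $m=n^2$. Recall that $\gamma_j(G)\leq C(Z)$. If $C(Z)\ale Z$, then $\gamma_j(G)Z/Z$ is finite, and its centralizer in $G$ has finite index and class at most $2j<c$. So $Z\ale C(Z)$, and the centre $A$ of $Z$ has finite index in $Z$.

We have $u_x^m=0$ on $A$ for every $x$. Indeed, let $p^k$ be the $p$-part of $n$. On the $p$-component $A_p$, the element $x$ acts with order dividing $p^k$. Hence $u_x^{p^k}A_p\leq pA_p$, and $u_x^{kp^k}A_p=0$.

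Choose a definable subgroup $G_1\geq A$ of finite index acting on $A$ with the least possible length $\ell$. We claim that $\ell<4m$. Suppose not. Let $A_i$ be the set of elements of $A$ killed by all products of $i$ operators $u_x$ with $x\in G_1$. For $0\leq i<m$, consider the subgroup
$$E_i=\{x\in G_1: u_x\text{ is small on }A_{4i+4}/A_{4i}\}.$$
If $E_i$ had finite index, it would be definable, and Corollary \ref{three} would give a definable subgroup of finite index acting on $A$ with length at most $\ell-1$. So by Fact \ref{cover} there is $x\in G_1$ outside all the $E_i$. Then $u_xA_4$ is infinite, and $A_{4i}\ale u_xA_{4i+4}$ by Lemma \ref{chain}. Hence $A_4\ale u_x^{m-1}A_{4m}$, and $u_x^mA$ is infinite. This contradiction proves the claim.

The subgroup $G_1\cap C_G(Z/A)$ has finite index and class at most $(c-j)+1+\ell$. By minimality of $c$ we get $j\leq\ell+1\leq4m$, so $c\leq 8m+2$.
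\end{proof}

Hempel and Onshuus showed that in an $NTP_2$ group every small abelian subgroup lies in a definable finite-by-abelian one \cite{HO}. We need a single definable group that works for all abelian subgroups at once.

\begin{prop}\label{layer}
Assume that $G$ has finite exponent. There is a definable, virtually nilpotent, normal subgroup $U$ such that $W\ale U$ for every subgroup $W\leq G$, definable or not, with finite commutator subgroup.
\end{prop}
\begin{proof}
It is enough to treat countable $W$. Let $k$ be given by Lemma \ref{king} for the family of centralizers of elements of $G$, and let $r$ be given by Lemma \ref{bfc}. For $\bar a\in G^{2r+1}$ put $E_{\bar a}=Z_2(C(\bar a))$. We first show that $W\ale E_{\bar a}$ for some $\bar a$.

Every non-empty finite $W_0\subseteq W$ contains an element $y$ with $C(y)\ale_k C(w)$ for all $w\in W_0$. This $y$ has at most $|W'|$ conjugates under $W$. By saturation there is $y\in G$ which has at most $|W'|$ conjugates under $W$ and satisfies $C(y)\ale_kC(w)$ for all $w\in W$.

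Put $B=C(y)$ and $W_1=W\cap B$, which has finite index in $W$. Apply Lemma \ref{bfc} to the action of $W_1$ on $B$ by conjugation, obtaining $S$ and $F$. Let $B_0=C(\{y\}\cup S\cup F)$. Elements of $S$ have centralizers of finite index in $W$, and $W_1$ normalizes the finite group $F$. So $W\cap B_0$ has finite index in $W$. For $b\in B_0$ and $w\in W\cap B_0$ we have
$$[b,w]\in F\cap B_0\leq Z(B_0).$$
Thus $W\cap B_0\leq Z_2(B_0)$, as required.

Next, as observed in \cite{Wag}, a definable subgroup $H$ is commensurable with its conjugates. If for instance $H\ale H^g$, then $H^g\ale H^{g^2}\ale\dots\ale H$, because $g$ has finite order. By compactness and Fact \ref{schl}, $H$ is commensurable with a definable normal subgroup.

By compactness again, there are $l$ and a definable family $(N_t)$ of normal subgroups such that every $E_{\bar a}$ satisfies $E_{\bar a}\ale_l N_t\ale_l E_{\bar a}$ for some $t$. Discard the $t$ which do not occur in this way, and let $U$ be a supremum of the remaining family. Each $N_t$ has a subgroup of index at most $l$ and class at most 2. So $U$ is virtually nilpotent by Proposition \ref{sup}(3), and $E_{\bar a}\ale U$ for all $\bar a$.
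\end{proof}

The subgroup $Q$ in the next lemma is also used in \cite{KLS}.

\begin{lemme}\label{noab}
If $G$ is infinite and has no infinite abelian subgroup, then $Q=\{x\in G:C(x)\text{ is infinite}\}$ is a finite normal subgroup.
\end{lemme}
\begin{proof}
By Lemma \ref{chain}, a finite intersection of infinite centralizers is infinite. So $Q$ is a normal subgroup. It is type-definable, so if it is infinite, it is unbounded. In that case, Lemma \ref{chain} shows that $Q\cap C(y_1,\dots,y_i)$ is unbounded for all $y_1,\dots,y_i\in Q$. We can then choose an infinite sequence of distinct commuting elements, a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $G$ be an inp-minimal group. Then $G$ has a largest virtually nilpotent normal subgroup $R$, and it is definable over the same parameters as $G$. The group $G/R$ has finite exponent, and each of its non-trivial elements has finite centralizer.
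\end{thm}
\begin{proof}
By Fact \ref{simon} there is a definable abelian normal $H$ such that $\bar G=G/H$ has finite exponent $n$. Put $c=8n^2+2$. Define normal subgroups of $\bar G$ by $U_0=1$ and by letting $U_{i+1}/U_i$ be the group that Proposition \ref{layer} gives for $\bar G/U_i$. By Proposition \ref{ext}, each $U_i$ is virtually nilpotent. By Proposition \ref{crude}, $U_{c+1}$ has a subgroup $B$ of finite index and class at most $c$.

We show by induction that $Z_i(B)\ale U_i$. If this holds for $i$, then the image of $Z_{i+1}(B)$ in $\bar G/U_i$ has finite commutator subgroup, so $Z_{i+1}(B)\ale U_{i+1}$. Taking $i=c$, we see that $U_{c+1}/U_c$ is finite. Therefore $G_1=\bar G/U_c$ has no infinite abelian subgroup.

If $G_1$ is finite, then $G$ is virtually nilpotent by Proposition \ref{ext}, and we take $R=G$. Otherwise let $Q\leq G_1$ be given by Lemma \ref{noab}, and let $R$ be its preimage in $G$. It is definable, and virtually nilpotent by Proposition \ref{ext}. For $x\in G_1\setminus Q$, the finite group $C(x)$ has index at most $|Q|$ in the preimage of the centralizer of $xQ$. So non-trivial elements of the infinite group $G/R$ have finite centralizers.

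Finally, let $V$ be a virtually nilpotent normal subgroup of $G/R$. It is finite, since otherwise $F(V)$ would be infinite and centralize a non-trivial element. Its elements then have centralizers of finite index in $G/R$, so $V=1$. Thus $R$ is the largest virtually nilpotent normal subgroup of $G$. In particular it is preserved by all automorphisms fixing the parameters of $G$, hence definable over them.
\end{proof}

\begin{cor}
A group with inp-minimal theory is virtually nilpotent if it is pseudofinite, or if its finitely generated subgroups are virtually soluble. The second case covers soluble groups and locally finite groups.
\end{cor}
\begin{proof}
We may work in the pure group language, so that $R$ is definable without parameters. By compactness, the centralizers of non-trivial elements of $G/R$ have order at most some $s$. In a finite group with this property, every Sylow subgroup has order at most $s$, since it centralizes its own centre. Such a group therefore has order dividing $s!$.

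In the pseudofinite case this gives $|G/R|\leq s!$. In the other case, the quotient computed in the given model is locally finite, since it has finite exponent. Its finite subgroups have bounded order, so it is finite. In both cases $G$ is virtually nilpotent.
\end{proof}

\section{Dp-minimal groups}

We now assume $NIP$ as well. By \cite{Gis}, $G$ then has a smallest invariant subgroup of bounded index, which we denote by $\Gamma$. In particular $\Gamma$ has no proper invariant subgroup of bounded index.

Write $\gamma_i=\gamma_i(\Gamma)$, and let $L_i=\gamma_i/\gamma_{i+1}$, written additively. For $x\in\Gamma$, the map $t\mapsto[t,x]$ induces a homomorphism $u_x:L_i\to L_{i+1}$, and $u_{xy}=u_x+u_y$.

The first lemma says that a single, sufficiently general, element $x$ accounts for all commutators.

\begin{lemme}\label{generic}
Let $s\geq1$ and $t\in L_{s+1}$. There are finitely many subgroups of infinite index in $\Gamma$ such that $t\in u_x^s(L_1)$ for every $x\in\Gamma$ outside their union.
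\end{lemme}
\begin{proof}
For fixed $i$, the subgroups of $L_{i+1}$ of the form $u_{x_i}\cdots u_{x_1}(L_1)$ are linearly ordered by inclusion. Indeed, let $P$ and $P'$ be two of them. Their preimages in $\gamma_{i+1}$ are invariant, so by Lemma \ref{chain} we may assume that $P\cap P'$ has bounded index in $P$. The preimage of $P\cap P'$ under the surjection $\Gamma\to L_1\to P$ is invariant and of bounded index, so it equals $\Gamma$. Hence $P\leq P'$.

For $i=s$ these subgroups generate $L_{s+1}$, so $t\in u_{x_s}\cdots u_{x_1}(L_1)$ for some $x_1,\dots,x_s$. We may assume $t\neq0$. Put $P_0=L_1$ and $P_i=u_{x_i}P_{i-1}\neq0$, and let
$$B_i=\{x\in\Gamma:u_xP_{i-1}\subsetneq P_i\}.$$
By the first paragraph and the additivity of $x\mapsto u_x$, this is a subgroup. It is invariant and does not contain $x_i$, so it has infinite index. If $x$ lies in no $B_i$, then $u_xP_{i-1}\supseteq P_i$ for all $i$. Therefore $u_x^s(L_1)\supseteq P_s\ni t$.
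\end{proof}

We use the Hall--Petrescu formula (\cite{Hup}, III.9.4): in the free group $\Phi$ on $a,b$ there are words $c_i\in\gamma_i(\Phi)$, with $c_1=ab$, such that for all $n\geq1$,
\begin{equation}\label{hp}
a^nb^n=c_1^{\binom n1}c_2^{\binom n2}\cdots c_n^{\binom nn}.
\end{equation}
The following consequence is standard and holds in any group.

\begin{lemme}\label{collect}
Let $x\in\Gamma$ and $y\in\gamma_r$, with $r\geq1$. Then $[x^n,y]=c_1^{\binom n1}\cdots c_n^{\binom nn}$, where $c_i\in\gamma_{r+i}$ has image $-u_x^i(y)$ in $L_{r+i}$.
\end{lemme}
\begin{proof}
Put $z=[x,y]\in\gamma_{r+1}$, whose image in $L_{r+1}$ is $-u_x(y)$. Then $[x^n,y]=x^{-n}(xz)^n$. Apply (\ref{hp}) with $a=x^{-1}$ and $b=xz$, and view the $c_i$ as words in $x,z$.

Modulo $\gamma_{i+1}(\Phi)$, the word $c_i$ is the product of a power $[z,x,\dots,x]^{m_i}$, with $i-1$ copies of $x$, and of commutators of length $i$ involving $z$ at least twice. The latter, like $\gamma_{i+1}(\Phi)$, evaluate into $\gamma_{r+i+1}$.

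To find $m_i$, evaluate in $(\ZZ[u]/u^i)\rtimes\ZZ$, with $z=1\in\ZZ[u]/u^i$ and $x$ acting as $1+u$. There $c_i=m_iu^{i-1}$, while $x^{-n}(xz)^n=\sum_{l\geq1}\binom nl u^{l-1}$ for all $n$. So $m_i=1$.
\end{proof}

\begin{prop}\label{connected}
Let $G$ be nilpotent and let $q=p^k$ with $p$ prime. If $x^q$ is central for all $x\in G$, then $\gamma_{q+1}=1$. If $G$ has exponent $p$, then $\gamma_p=1$.
\end{prop}
\begin{proof}
Put $e_i=p^{k-j}$ if $p^j\leq i<p^{j+1}$ with $j<k$, and $e_i=1$ if $i\geq q$. For $1\leq l\leq p^a$ we have $v_p\binom{p^a}{l}=a-v_p(l)$. It follows that $e_{il}$ divides $\binom{e_i}{l}$. In particular $d_i=\binom qi/e_i$ is an integer for $1\leq i\leq q$, and it is prime to $p$ when $i$ is a power of $p$.

For $r\geq1$, consider the normal subgroup
$$S_r=\langle t^{e_i}:\ i\geq1,\ t\in\gamma_{i+r}\rangle.$$
We have $\gamma_{q+1}\leq S_1$, and $S_r=1$ for large $r$. So it is enough to show that $S_r=S_{r+1}$ for every $r$. Fix $r$.

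Let $a,b\in\gamma_{i+r}$, and apply (\ref{hp}) with $n=e_i$. For $l\geq2$, the element $c_l$ lies in $\gamma_{l(i+r)}\leq\gamma_{li+r+1}$, and its exponent in (\ref{hp}) is a multiple of $e_{li}$. Hence $a^{e_i}b^{e_i}\equiv(ab)^{e_i}$ modulo $S_{r+1}$. So $t\mapsto t^{e_i}$ induces a homomorphism
$$\varphi_i:L_{i+r}\to S_r/S_{r+1}.$$
It commutes with conjugation by $\Gamma$, so its image is central. These images generate $S_r/S_{r+1}$, which is thus abelian and will be written additively. Unless $i$ is one of $1,p,\dots,q$, we have $e_i=e_{i-1}$, and hence $\varphi_i=0$.

Since $[x^q,y]=1$, Lemma \ref{collect} gives
\begin{equation}\label{identity}
\sum_{l=1}^q d_l\,\varphi_l(u_x^l y)=0\qquad\text{for all }x\in\Gamma,\ y\in L_r.
\end{equation}
Suppose that some $\varphi_i$ is non-zero, and take $i$ minimal. Then $i$ is one of $1,p,\dots,q$. Fix $t\in L_{i+r}$, and define
$$f(x)=\sum_{l=i}^q d_l\,\varphi_l(u_x^{l-i}t).$$
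By (\ref{identity}), $f(x)=0$ whenever $t\in u_x^i(L_r)$. By Lemma \ref{generic} with $s=i+r-1$, this holds for all $x$ outside a finite union $Y$ of subgroups of infinite index.

By Fact \ref{cover}, we can choose $x_1,\dots,x_q$ successively so that, for each non-empty $J\subseteq\{1,\dots,q\}$, the product $x_J$ of the $x_j$, $j\in J$, in increasing order lies outside $Y$. Put $x_\emptyset=1$. Each term of $f$ is the diagonal of a multi-additive map in fewer than $q$ variables, so
$$\sum_{J\subseteq\{1,\dots,q\}}(-1)^{|J|}f(x_J)=0.$$
Only the term $J=\emptyset$ can be non-zero. Hence $d_i\varphi_i(t)=f(1)=0$.

The group $L_{i+r}$ is killed by $q$, because $qu_x=u_{x^q}=0$. As $d_i$ is prime to $p$, we get $\varphi_i(t)=0$. Since $t$ was arbitrary, this contradicts the choice of $i$. Thus all $\varphi_i$ vanish, and $S_r=S_{r+1}$.

For the second statement, recall the Engel congruence (\cite{Hall}, \S18.4): in a group of exponent $p$, the commutator $[y,x,\dots,x]$ with $p-1$ copies of $x$ lies in the $(p+1)$st term of the lower central series. So $u_x^{p-1}(L_1)=0$ for all $x$. Lemma \ref{generic} and Fact \ref{cover} give $L_p=0$, and $\gamma_p=1$ by nilpotency.
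\end{proof}

A statement similar to the next one, for generic types, is proved in \cite{Sto}.

\begin{lemme}\label{transfer}
If $G$ is nilpotent and $\gamma_{d+1}=1$ with $d\geq1$, then $G$ has a definable subgroup of finite index and class at most $d$.
\end{lemme}
\begin{proof}
The definable subgroups of finite index are exactly the definable subgroups containing $\Gamma$, so there are boundedly many of them. Let $G^0$ be their intersection. Let $H$ be one of least class $c$, and suppose $c>d$.

The map $(x_1,\dots,x_c)\mapsto[x_1,\dots,x_c]$ on $H^c$ is a homomorphism in each variable, and it is trivial on $\Gamma^c$. If all variables but one are fixed, the kernel is definable, so it contains $G^0$ as soon as it contains $\Gamma$. Treating the variables in turn, we find that the map is trivial on $(G^0)^c$. By compactness, some definable subgroup of finite index has class less than $c$, a contradiction.
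\end{proof}

\begin{thm}\label{class}
Let $G$ be a dp-minimal group which is virtually nilpotent (by \cite{Wag}, this is no restriction).
\begin{enumerate}
\item The group $F(G)/Z(F(G))$ has finite exponent.
\item If this exponent divides $n$, in particular if $G/Z(G)$ has exponent $n$, then $G$ has a definable nilpotent subgroup of finite index whose class is at most the largest prime power dividing $n$ (at most $1$ if $n=1$).
\item If $G$ has prime exponent $p$, then it has such a subgroup of class at most $p-1$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $G=F(G)$. Let $x,y\in G$. By Fact \ref{simon}, $x^m$ and $y^m$ commute for some $m>0$. The group $\langle x,y\rangle$ is finitely generated and nilpotent, so its torsion subgroup is finite. The quotient by this subgroup is abelian, because roots are unique in torsion-free nilpotent groups. Hence $y$ has finitely many conjugates under $\langle x\rangle$, and some positive power of $x$ commutes with $y$. Compactness gives (1).

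The nilpotent group $G/Z(G)$ is the direct product of its finitely many Sylow subgroups, which are definable. By Lemma \ref{chain}, at most one of them is infinite. If none is, $Z(G)$ has finite index. Otherwise we replace $G$ by the preimage of the infinite one. Then all $q$th powers are central, for a prime power $q$ dividing $n$. Both (2) and (3) now follow from Proposition \ref{connected} and Lemma \ref{transfer}.
\end{proof}

\section{Examples of dp-minimal groups}

We now show that the bounds of Theorem \ref{class} are attained. The construction extends the classical non-commutative formal group law $x+y+\varepsilon x^py$ over $\mathbb F_p[\varepsilon]/(\varepsilon^2)$ (see \cite{Haz}). The use of valued fields of positive characteristic to obtain non-abelian examples goes back to Simonetta \cite{Sim1}.

Let $K$ be an algebraically closed, non-trivially valued field of characteristic $p$, with valuation ring $\mathcal O$ and residue field $k$. Fix a non-zero $\varepsilon$ in the maximal ideal and an integer $c$ with $1\leq c\leq p$. Put $R=\mathcal O/\varepsilon^c\mathcal O$. For $x,y\in R$, define
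$$\chi(x)=\sum_{i=0}^{p-1}\frac{(\varepsilon x^p)^i}{i!},\qquad\qquad x*y=x+\chi(x)y.$$

\begin{prop}\label{example}
The structure $G=(R,*)$ is a dp-minimal group, and all its subgroups of finite index are nilpotent of class exactly $c$. If $c<p$, then $G$ has exponent $p$. If $c=p$, then $G/Z(G)$ has exponent $p$.
\end{prop}
\begin{proof}
Since $\varepsilon^p=0$ in $R$, the truncated exponential turns sums in $\varepsilon R$ into products. So $\chi(x+y)=\chi(x)\chi(y)$. Moreover $\chi$ takes its values in $1+\varepsilon R$, and equals $1$ on $\varepsilon R$. As $x*y\equiv x+y$ modulo $\varepsilon R$, we obtain $\chi(x*y)=\chi(x)\chi(y)$. This gives associativity. The neutral element is $0$, and the inverse of $x$ is $-\chi(x)^{-1}x$.

The theory of $K$ is dp-minimal (see \cite{DGL}), and $R$ is a definable quotient of $\mathcal O\subseteq K$. So $G$ is dp-minimal.

A direct computation gives
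$$[x,y]=\chi(x+y)^{-1}\big((\chi(x)-1)y-(\chi(y)-1)x\big).$$
Thus $[x,y]\equiv\varepsilon(x^py-xy^p)$ modulo $\varepsilon^2R$. For $x\in\varepsilon R$ the formula becomes
$$[x,y]=(\chi(y)^{-1}-1)x\equiv-\varepsilon y^px\pmod{\varepsilon^2xR}.$$
It follows that $\gamma_{i+1}(G)\subseteq\varepsilon^iR$, so $G$ has class at most $c$. For $c\geq2$ we also get
\begin{equation}\label{top}
[x,y,z_1,\dots,z_{c-2}]=(-1)^c\,\varepsilon^{c-1}(x^py-xy^p)\,z_1^p\cdots z_{c-2}^p.
\end{equation}

The residue map is a homomorphism from $G$ onto $(k,+)$. A subgroup of finite index therefore has infinite image in $k$, and contains elements $x,y$ whose residues are linearly independent over $\mathbb F_p$. Then $x$ and $x^py-xy^p$ are units. Taking $z_i=x$ in (\ref{top}) shows that the subgroup has class $c$. For $c=1$ this is clear.

Finally, the $p$th power of $x$ in $G$ is
$$(1+\chi(x)+\dots+\chi(x)^{p-1})x=(\chi(x)-1)^{p-1}x\in\varepsilon^{p-1}R.$$
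This is $0$ if $c<p$. If $c=p$, it is central by the commutator formula.
\end{proof}

\begin{cor}
For every $c\geq1$ there is a dp-minimal group of virtual class exactly $c$. For every prime $p$, the largest virtual class of a virtually nilpotent dp-minimal group $G$ is $p-1$ when $G$ ranges over groups of exponent $p$, and $p$ when $G/Z(G)$ is required to have exponent $p$.
\end{cor}
\begin{proof}
Combine Proposition \ref{example} and Theorem \ref{class}.
\end{proof}

\begin{rem}
Two points are left open. By Theorem \ref{main}, all inp-minimal groups are virtually nilpotent if and only if there is no infinite inp-minimal group of finite exponent whose non-trivial elements all have finite centralizers. We cannot rule out such a group, even in SU-rank one. We also do not know whether the bound $p^k$ in Theorem \ref{class}(2) is attained when $k\geq2$.
\end{rem}

\begin{thebibliography}{99}

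\bibitem{DG} J. Dobrowolski and J. Goodrick, \emph{Some remarks on inp-minimal and finite burden groups}, Arch. Math. Logic 58 (2019), 267--274.

\bibitem{DW} J. Dobrowolski and F. O. Wagner, \emph{On $\omega$-categorical groups and rings of finite burden}, Israel J. Math. 236 (2020).

\bibitem{DGL} A. Dolich, J. Goodrick and D. Lippel, \emph{Dp-minimality: basic facts and examples}, Notre Dame J. Formal Logic 52 (2011).

\bibitem{Gis} J. Gismatullin, \emph{Model theoretic connected components of groups}, Israel J. Math. 184 (2011).

\bibitem{Hall} M. Hall, \emph{The Theory of Groups}, Macmillan, 1959.

\bibitem{Haz} M. Hazewinkel, \emph{Formal Groups and Applications}, Academic Press, 1978.

\bibitem{Hem} N. Hempel, \emph{Almost group theory}, J. Algebra 556 (2020), 169--224.

\bibitem{HO} N. Hempel and A. Onshuus, \emph{Groups in $NTP_2$}, Israel J. Math. 217 (2017).

\bibitem{Hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

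\bibitem{KLS} I. Kaplan, E. Levi and P. Simon, \emph{Some remarks on dp-minimal groups}, in Groups, Modules, and Model Theory, Springer, 2017.

\bibitem{Neu} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{Simon} P. Simon, \emph{On dp-minimal ordered structures}, J. Symbolic Logic 76 (2011); arXiv:0909.4242.

\bibitem{Sim1} P. Simonetta, \emph{An example of a C-minimal group which is not abelian-by-finite}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem{Sim2} P. Simonetta, \emph{On non-abelian C-minimal groups}, Ann. Pure Appl. Logic 122 (2003).

\bibitem{Sto} A. Stonestrom, \emph{On non-abelian dp-minimal groups I: the torsion-free and distal cases}, arXiv:2308.04209.

\bibitem{WagBook} F. O. Wagner, \emph{Simple Theories}, Kluwer, 2000.

\bibitem{Wag} F. O. Wagner, \emph{dp-minimal groups}, arXiv:2403.12111.

\end{thebibliography}

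\end{document}
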